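\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbf C}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Fz}{\mathbb F}
\newcommand{\Mz}{\mathbb M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Osph}{\Omega_{\rm sph}}
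\newcommand{\ve}{\varepsilon}

\begin{document}

\title[C*-algebras of two-dimensional Artin-Tits monoids]{The isomorphism problem for C*-algebras of\\ two-dimensional Artin-Tits monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05, 46L35, 20F36; Secondary 46L54, 46L80}

\begin{abstract}
We classify the semigroup C*-algebras of finitely generated two-dimensional Artin-Tits monoids up to isomorphism. Outside the right-angled case, these algebras are not nuclear. For irreducible, non-spherical monoids, two integers form a complete invariant: an Euler characteristic and the number of defining relations of length at least three. In particular, in large type and rank at least three, the C*-algebra remembers the numbers of generators and relations, and nothing else. The main structural ingredient holds for every finitely generated Artin-Tits monoid: its groupoid is amenable relative to the spherical parabolic submonoids.
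\end{abstract}

\maketitle

\section{Introduction}

The semigroup C*-algebra $C^*_\lambda(P)$ of a left cancellative monoid $P$ is generated by the left translation isometries on $\ell^2P$. A basic problem is to decide when two monoids give the same algebra. For right-angled Artin-Tits monoids this was solved by Eilers, Li and Ruiz \cite{ELR}, who combined the structure theory of Crisp and Laca \cite{CL02,CL07} with classification theorems for nuclear C*-algebras.

The study of the other Artin-Tits monoids was proposed in \cite{Li17}. Li, Omland and Spielberg \cite{LOS} treated the spherical case, and Li \cite{Li21} determined the ideal structure in the remaining irreducible cases. If $P$ is finitely generated, irreducible and not spherical, then $C^*_\lambda(P)$ is an extension of a purely infinite simple algebra, the boundary quotient $\partial C^*_\lambda(P)$, by the compact operators. Two obstacles separate this result from a classification. The K-theory formula of \cite{Li22} assumes the Baum-Connes conjecture with coefficients for the Artin-Tits group. More seriously, a single relation of length at least three destroys nuclearity, so that the Kirchberg-Phillips theorem \cite{KP,Phi} does not apply.

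We overcome both obstacles for a class containing all two-dimensional monoids. Throughout, Artin-Tits monoids are finitely generated, with set of atoms $S$ and Coxeter matrix $(m_{a,b})$. A subset of $S$ is \emph{spherical} if it generates a finite subgroup of the Coxeter group, and $P$ is \emph{two-dimensional} if spherical subsets have at most two elements. We call $\{a,b\}$ a \emph{braid pair} if $3\le m_{a,b}<\infty$. We say that $P$ has \emph{isolated braid pairs} if no braid pair is properly contained in a spherical subset. This holds for all two-dimensional and all right-angled monoids. Put
\[
h(P):=\#\{\text{braid pairs}\},\qquad \eu(P):=\sum_{T\subseteq S\text{ spherical}}(-1)^{\#T},
\]
where the sum includes the empty set.

\begin{introtheorem}\label{A}
Let $P$ be an irreducible, non-spherical Artin-Tits monoid with isolated braid pairs, and let $Q$ be an arbitrary Artin-Tits monoid. Then $C^*_\lambda(P)\cong C^*_\lambda(Q)$ if and only if $Q$ has the same three properties and
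\[
h(P)=h(Q),\qquad \eu(P)=\eu(Q).
\]
If both monoids have these three properties, then $\partial C^*_\lambda(P)\cong\partial C^*_\lambda(Q)$ if and only if $h(P)=h(Q)$ and $|\eu(P)|=|\eu(Q)|$.
\end{introtheorem}

For instance, two monoids of large type (all $m_{a,b}\geq3$) with at least three atoms have isomorphic C*-algebras exactly when they have equally many atoms and equally many relations. The lengths of the relations are forgotten, although the Artin-Tits groups remember them \cite{Vas}. On the other hand, $h(P)$ is an invariant of the simple algebra $\partial C^*_\lambda(P)$ which K-theory does not detect. The two-dimensional monoids not covered by Theorem~\ref{A} are right-angled or dihedral, and are dealt with in \S~\ref{ss:ex}.

The proof starts from a result about all Artin-Tits monoids. The unit space $\Omega$ of the groupoid of $P$ consists of the non-empty, hereditary, directed subsets of $P$. Let $\Osph$ be the set of translates of those points which are contained in a spherical standard parabolic submonoid.

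\begin{introtheorem}\label{B}
Let $P$ be any Artin-Tits monoid and $0<t<1$. There is a Borel family $(\mu_t(\chi))_{\chi\in\Omega}$ of countably supported probability measures, with $\mu_t(\chi)$ carried by $\{\xi\in\Osph:\xi\subseteq\chi\}$, such that
\[
\|\mu_t(a\chi)-a\mu_t(\chi)\|_1\le 2t\qquad\text{for all }a\in S,\ \chi\in\Omega.
\]
\end{introtheorem}

Theorem~\ref{B} takes the place of the amenability theorem for right-angled monoids in \cite{CL02}. To prove it, we use the Demazure product to label the steps of a positive word by roots, and cut $\chi$ off along a random convex cone. The use of walls is in the spirit of the proof of property A for cube complexes \cite{BCGNW}.

If braid pairs are isolated, Theorem~\ref{B} yields exactness, the UCT and the K-theory of $C^*_\lambda(P)$. It also confines the failure of nuclearity to $h(P)$ orbits, whose isotropy groups are dihedral Artin-Tits groups. We measure this failure by the kernel $J(A)$ of the map $A\otimes_{\max}C^*(\Fz_\infty)\to A\otimes_{\min}C^*(\Fz_\infty)$. In \S~\ref{s:dih} we show that, after stabilization, all dihedral groups contribute the same kernel. In \S~\ref{s:class} we prove the version of the Kirchberg-Phillips theorem needed to turn this into an isomorphism.

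The argument in \S~\ref{s:class} adapts Schafhauser's lifting method \cite{Sch}, with the annihilator of $J(A)$ in place of the trace-kernel ideal. The estimate in \S~\ref{ss:corner} is a relative of the Akemann-Ostrand theorem \cite{AO}, and its use of strong convergence and concentration of measure is inspired by Pisier \cite{Pis14} and Hayes \cite{Hay}. Isomorphism theorems for non-nuclear C*-algebras have recently been obtained for reduced free products \cite{HP,ELN,Shl} and for certain tensor products with reduced free group C*-algebras \cite{Naw}. We do not use these results, and about free group factors we only need the classical fact that they are stably isomorphic.

\section{Preliminaries}

\subsection{Artin-Tits monoids and their groupoids}\label{ss:pre}

Let $P$ be an Artin-Tits monoid, $G$ its Artin-Tits group and $W$ its Coxeter group. Then $P\subseteq G$ by \cite{Par}. Write $p\preceq q$ if $q\in pP$. We use the following facts from \cite{BS}. Elements with a common right multiple have a least one. The submonoid $P_T$ generated by $T\subseteq S$ is closed under taking factors and least common multiples. The set $T$ has a least common multiple $\Delta_T$ if and only if it is spherical. In that case $\Delta_T^2$ is central in $P_T$, and $T$ generates the group $G_T=P_TP_T^{-1}=P_T^{-1}P_T$.

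Let $\Omega\subseteq\{0,1\}^P$ be the compact space of non-empty, hereditary, directed subsets of $(P,\preceq)$, and put $\Omega(p):=\{\chi:p\in\chi\}$. We write $p\chi$ for the set of left divisors of the elements $pq$, $q\in\chi$. This defines a homeomorphism $\Omega\to\Omega(p)$ with inverse $\chi\mapsto p^{-1}\chi=\{q:pq\in\chi\}$. The partial transformation groupoid
\[
\cG:=\{(pq^{-1},\chi)\in G\times\Omega: p\in P,\ q\in\chi\}
\]
is Hausdorff and is the universal groupoid of the left inverse hull of $P$. We have $\cT:=C^*_\lambda(P)=C^*_r(\cG)$; see \cite[Chapter~5]{CELY}. Denote the generating isometries by $v_p$, and put $\one_p:=v_pv_p^*=1_{\Omega(p)}$. Every element of $P$ has a greatest left divisor in $P_T$. Hence $\ell^2P$ is a multiple of $\ell^2P_T$, and $\cT_T:=C^*_\lambda(P_T)$ is a subalgebra of $\cT$.

If $P$ is irreducible and not spherical, then by \cite{Li21}, $\cK=\cK(\ell^2P)$ is the only non-trivial ideal of $\cT$, and $\partial\cT:=\partial C^*_\lambda(P)=\cT/\cK$ is purely infinite simple. Moreover, $\cT$ is properly infinite, since there are two elements of $P$ without a common multiple.

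\subsection{Braid pairs}\label{ss:pairs}

Let $e$ be a braid pair and $D_e:=C^*_r(G_e)$. The set $\infty_e:=P_e$ is a point of $\Omega$. The quotient map $\cT_e\to D_e$ has a unital completely positive (ucp) section $s_e$, given by compression to $\ell^2P_e$. Its kernel $I_e$ is nuclear \cite{LOS,Li21}. As $G_e$ is exact, $I_e$ is generated by the projections $1-\one_q$, $q\in P_e$, and is the reduced C*-algebra of the groupoid of $P_e$ restricted to the complement of $\infty_e$. This restriction is therefore amenable \cite[Theorem~5.6.18]{BO}.

The $\cG$-orbit of $\infty_e$ is $O_e=\{p\infty_e:p\in P\}$, and the isotropy group is $G_e$. Distinct braid pairs have distinct orbits, and $O_e$ is infinite if $e\neq S$. Choose $g_o\in P$ with $g_o\infty_e=o$ for $o\in O_e$, taking $g_{\infty_e}=1$. The regular representation of $\cG$ at $\infty_e$ is
\[
\pi_e:\cT\to M(D_e\otimes\cK(\ell^2O_e)),\qquad \pi_e(v_p)=\sum_{o\in O_e}\lambda(g_{po}^{-1}pg_o)\otimes E_{po,o},
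\]
where the $E_{o,o'}$ are matrix units. It vanishes on $\cK(\ell^2P)$.

\subsection{Equivalence modulo nuclearity}\label{ss:J}

For C*-algebras $A$ and $C$, with $C$ unital and separable, put
\[
J(A,C):=\ker(A\otimes_{\max}C\to A\otimes_{\min}C),\qquad J(A):=J(A,\bC),\quad\text{where }\bC:=C^*(\Fz_\infty).
\]
We write $a$ for $a\otimes1$. If $\psi:A\to B$ is completely positive (cp), we write $\psi$ also for $\psi\otimes_{\max}\id$, which maps $J(A,C)$ into $J(B,C)$. By Kirchberg's criterion \cite[Corollary~3.8.8]{BO}, $\psi$ is nuclear if and only if it annihilates $J(A,C)$ for all $C$. If $A$ is exact, it suffices to test $J(A)$, because then $J(A)$ maps onto $J(A,C)$ for each quotient $C$ of $\bC$.

The algebra $\bC$ has the lifting property \cite{Kir}. By \cite{Pis22}, it follows that for $B_\infty:=\ell^\infty(B)/c_0(B)$,
\begin{equation}\label{e:pisier}
B_\infty\otimes_{\max}\bC\to(B\otimes_{\max}\bC)_\infty\quad\text{is injective.}
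\end{equation}

\begin{definition}
For separable C*-algebras, we write $A\sim B$ if there is a $*$-isomorphism $\Theta:J(A)\to J(B)$ such that $\Theta$ and $\Theta^{-1}$ are point-norm limits of maps induced by cp contractions $A\to B$ and $B\to A$, respectively.
\end{definition}

This is an equivalence relation, and it is compatible with finite direct sums.

\section{Reduction to spherical submonoids}

In this section $P$ is an arbitrary Artin-Tits monoid. We prove Theorem~\ref{B}.

\subsection{Labelling by roots}

Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system of $W$ in its geometric representation, with simple roots $\alpha_a$. Put $N(w):=\Phi^+\cap w\Phi^-$. Recall that $N(w)$ is finite, that $N(uw)=N(u)\sqcup uN(w)$ if the lengths of $u$ and $w$ add, and that $\{a:\alpha_a\in N(w)\}$ is spherical \cite{BB}.

Let $\delta:P\to W$ be the Demazure product. Thus $\delta(1)=1$, and $\delta(ap)$ is the longer of $\delta(p)$ and $a\delta(p)$. The symmetric rule holds for $\delta(pa)$, so $N(\delta(p))$ increases with $p$. For $\chi\in\Omega$ define
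\[
N(\chi):=\bigcup_{p\in\chi}N(\delta(p)),\qquad R(\chi):=N(\chi)\cup-(\Phi^+\setminus N(\chi)).
\]
Then $R(\chi)$ is the pointwise limit of the sets $\delta(p)\Phi^-$ along the directed set $\chi$. Note that $a\in\chi$ implies $\alpha_a\in N(\chi)$.

For $y\in\chi$, there is a unique $\rho_\chi(y)\in W$ such that
\[
\delta(yp)=\rho_\chi(y)\delta(p)\quad\text{for all sufficiently large }p\in y^{-1}\chi,
\]
and the lengths in this product add. Indeed, for an atom $a$ we take $\rho_\chi(a)=1$ if $\alpha_a\in N(a^{-1}\chi)$ and $\rho_\chi(a)=a$ otherwise, and the general case follows by induction. Consequently,
\begin{equation}\label{e:rho}
\begin{gathered}
\rho_\chi(yz)=\rho_\chi(y)\rho_{y^{-1}\chi}(z),\qquad R(\chi)=\rho_\chi(y)R(y^{-1}\chi),\\
N(\chi)=N(\rho_\chi(y))\sqcup\rho_\chi(y)N(y^{-1}\chi).
\end{gathered}
\end{equation}

\begin{definition}
A step in $\chi$ is a pair $(y,ya)$ with $a\in S$ and $ya\in\chi$. Its label is the root $\rho_\chi(y)\alpha_a$. The step is stationary if $\rho_\chi(ya)=\rho_\chi(y)$, that is, if $\alpha_a\in N((ya)^{-1}\chi)$.
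\end{definition}

By \eqref{e:rho}, all labels lie in $N(\chi)$. A stationary step satisfies $N(y^{-1}\chi)=N((ya)^{-1}\chi)$. For a non-stationary step, $N(\rho_\chi(ya))$ is obtained from $N(\rho_\chi(y))$ by adding the label.

The two sides of a defining relation need not have the same labels. The key observation is that their labels span the same cone.

\begin{lemma}\label{l:polygon}
Suppose that $a\neq b$ and $y\Delta_{\{a,b\}}\in\chi$. Along either of the two paths from $y$ to $y\Delta_{\{a,b\}}$, the labels span the convex cone generated by $\rho_\chi(y)\alpha_a$ and $\rho_\chi(y)\alpha_b$.
\end{lemma}

\begin{proof}
By \eqref{e:rho} and symmetry, we may take $y=1$ and consider the word $s_1\cdots s_m=aba\cdots$, where $m=m_{a,b}$. All its labels are positive roots in the span of $\alpha_a$ and $\alpha_b$, and the first is $\alpha_a$. We have to show that $\alpha_b$ occurs.

Put $\chi_j:=(s_1\cdots s_j)^{-1}\chi$. Suppose that step $j$ is stationary for some $j<m$. Then $N(\chi_j)$ contains $\alpha_{s_j}$, and it contains $\alpha_{s_{j+1}}$ because $s_{j+1}\in\chi_j$. So $N(\chi_{j-1})=N(\chi_j)$ contains both $\alpha_a$ and $\alpha_b$. By descending induction, all earlier steps are stationary. Hence $\rho_\chi(a)=1$, and the second label is $\alpha_b$.

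If none of the first $m-1$ steps is stationary, the last label is $s_1\cdots s_{m-1}\alpha_{s_m}=\alpha_b$.
\end{proof}

For a convex cone $\Lambda$, let $I(\chi,\Lambda)$ be the set of $y\in\chi$ such that all labels along a path from $1$ to $y$ lie in $\Lambda$. By Lemma~\ref{l:polygon}, the choice of path does not matter.

\begin{lemma}\label{l:ideal}
\begin{enumerate}
\item[(i)] $I(\chi,\Lambda)\in\Omega$.
\item[(ii)] If $\Lambda\cap N(\chi)$ is finite, then $I(\chi,\Lambda)\in\Osph$.
\item[(iii)] If $a\in\chi$ and $\alpha_a\in\Lambda$, then $I(\chi,\Lambda)=aI(a^{-1}\chi,\rho_\chi(a)^{-1}\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $I:=I(\chi,\Lambda)$ is hereditary and contains $1$. Fix $p\in\chi$ and consider the finite set $I_p:=\{y\in I:y\preceq p\}$. If $ya,yb\in I_p$ for distinct atoms $a,b$, then $y\Delta_{\{a,b\}}\preceq p$, and this element lies in $I$ by Lemma~\ref{l:polygon}. Thus the steps within $I_p$ form a terminating, locally confluent relation. Every element is reached from $1$, so $I_p$ has a greatest element by Newman's lemma. Since $\chi$ is directed, so is $I$.

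(ii) For $y\in I$ we have $N(\rho_\chi(y))\subseteq\Lambda\cap N(\chi)$. Choose $y\in I$ for which this set is maximal. Then all steps in $I$ above $y$ are stationary. So every atom $a$ occurring in an element of $y^{-1}I$ satisfies $\alpha_a\in N(y^{-1}\chi)$. These atoms form a spherical set $T$, and $I=y(y^{-1}I)$ with $y^{-1}I\subseteq P_T$.

(iii) We have $a\in I$, and \eqref{e:rho} gives $a^{-1}I=I(a^{-1}\chi,\rho_\chi(a)^{-1}\Lambda)$.
\end{proof}

\subsection{Random cones}

For $\beta\in\Phi$ let $H_\beta:=\{w:\beta\in w\Phi^-\}$ be the corresponding half-space. Write $\gamma\le\beta$ if $H_\beta\subseteq H_\gamma$. This is the dominance order, and it is $W$-invariant. If $\gamma\le\beta$ are positive and $\beta\in N(w)$, then $\gamma\in N(w)$. Hence a positive root has only finitely many positive predecessors, and simple roots are minimal in $\Phi^+$.

The half-spaces of two roots in $N(\chi)$ both miss $1$, and both contain $\delta(p)$ for large $p\in\chi$. If the roots are incomparable, their walls therefore cross. By Niblo and Reeves \cite{NR}, families of pairwise crossing walls have bounded size. So Dilworth's theorem shows that $N(\chi)$ is a finite union of chains.

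\begin{proof}[Proof of Theorem~\ref{B}]
Choose $Z\subseteq N(\chi)$ at random, including each root independently with probability $t$. Let $\Lambda(\chi,Z)$ be the set of finite non-negative linear combinations of elements of
\[
\{\beta\in R(\chi):\text{there is no }\gamma\in Z\text{ with }\gamma\le\beta\}.
\]
Almost surely $Z$ meets every infinite chain in a fixed decomposition of $N(\chi)$. Then only finitely many of the displayed generators are positive, and these lie in $N(\delta(p))$ for some $p\in\chi$. The negative generators lie in $\delta(p)\Phi^-$ by the definition of $R(\chi)$. So all generators, and hence all roots in $\Lambda(\chi,Z)$, lie in $\delta(p)\Phi^-$. Thus $\Lambda(\chi,Z)\cap N(\chi)\subseteq N(\delta(p))$ is finite.

Let $\mu_t(\chi)$ be the law of $I(\chi,\Lambda(\chi,Z))$. It is carried by $\Osph$ by Lemma~\ref{l:ideal}. It is countably supported, since $I(\chi,\Lambda)$ depends on $\Lambda$ only through $\Lambda\cap N(\chi)$. We can realize $Z$ as $Z_0\cap N(\chi)$ for a random set $Z_0\subseteq\Phi^+$ independent of $\chi$. Membership of a given $y$ in $I(\chi,\Lambda(\chi,Z))$ is a Borel condition on $(\chi,Z_0)$, so the family is Borel.

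Now let $\chi=a\chi'$ and $w=\rho_\chi(a)$. Then $N(\chi)=\{\alpha_a\}\cup wN(\chi')$, so $Z':=w^{-1}Z\cap N(\chi')$ has the distribution required for $\chi'$. With probability $1-t$ we have $\alpha_a\notin Z$. In that case $Z=wZ'$, so that $\Lambda(\chi,Z)=w\Lambda(\chi',Z')$ by \eqref{e:rho}. This cone contains $\alpha_a$, by minimality of $\alpha_a$. Lemma~\ref{l:ideal}~(iii) gives $I(\chi,\Lambda(\chi,Z))=aI(\chi',\Lambda(\chi',Z'))$. Hence $\|\mu_t(\chi)-a\mu_t(\chi')\|_1\le2t$.
\end{proof}

\section{Properties of the groupoids and their C*-algebras}\label{s:prop}

In this section $P$ is irreducible, not spherical, and has isolated braid pairs.

If $\chi\supsetneq\infty_e$, then $pc\in\chi$ for some $p\in P_e$ and $c\in S\setminus e$. Then $e\cup\{c\}\subseteq p^{-1}\chi$ is spherical, which is impossible. So all points of $O:=\bigcup_eO_e$ are maximal under inclusion.

For $\xi\in\Osph$, let $T(\xi)$ be the smallest set $T$ such that $y^{-1}\xi\subseteq P_T$ for some $y\in\xi$. It exists because $\xi$ is directed. Let $y(\xi)$ be the first such $y$ in a fixed enumeration of $P$. Then $T(a\xi)=T(\xi)$. Taking a common multiple of $y(a\xi)$ and $ay(\xi)$ in $a\xi$, we get
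\begin{equation}\label{e:y}
y(a\xi)^{-1}ay(\xi)=pq^{-1}\quad\text{with }p,q\in P_{T(\xi)},\ q\in y(\xi)^{-1}\xi.
\end{equation}

\subsection{The non-nuclear part}

\begin{lemma}\label{l:amen}
For every finite Borel measure $\nu$ on $\Omega\setminus O$ and every $\ve>0$, there is a Borel map $m:\Omega\setminus O\to\Prob(G)$ with $\int\|m(a\chi)-am(\chi)\|_1\,d\nu(\chi)<\ve$ for all $a\in S$.
\end{lemma}

\begin{proof}
If $T$ is spherical, then either $G_T$ is abelian or $T$ is a braid pair. So the groupoid of $P_T$ is amenable, after removing $\infty_T$ in the second case. Let $m^T_k$, $k\geq1$, be Borel maps from its unit space to $\Prob(G_T)$ which are pointwise asymptotically equivariant. For $\xi\in\Osph\setminus O$ put
\[
m_k(\xi):=y(\xi)\,m_k^{T(\xi)}(y(\xi)^{-1}\xi).
\]
By \eqref{e:y}, $\|m_k(a\xi)-am_k(\xi)\|_1\to0$ pointwise. For $\chi\notin O$, the measure $\mu_t(\chi)$ gives no mass to $O$, by maximality. Put $m(\chi):=\int m_k\,d\mu_t(\chi)$. By Theorem~\ref{B} and dominated convergence, it suffices to take first $t$ small and then $k$ large.
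\end{proof}

\begin{proposition}\label{p:local}
The algebra $\cT$ is exact, the extension $0\to\cK\to\cT\to\partial\cT\to0$ is semisplit, and $\pi:=\bigoplus_e\pi_e$ induces equivalences
\[
\cT\sim\partial\cT\sim\bigoplus_eD_e\otimes\cK.
\]
\end{proposition}

\begin{proof}
Fix a unital separable $C$. Since $I_e$ is nuclear, the ideals $I_e\otimes C$ and $J(\cT_e,C)$ are orthogonal. So $J(\cT_e,C)\to J(D_e,C)$ is an isomorphism, with inverse $s_e$. For $x\in J(D_e,C)$, let $\hat x$ be the image of $s_e(x)$ in $J(\cT,C)$. We have $\one_q\hat x=\hat x$ for all $q\in P_e$, and $\bigcap_{q\in P_e}\Omega(q)=\{\infty_e\}$. Hence $f\hat x=f(\infty_e)\hat x$, and more generally
\[
fv_p\hat x=f(p\infty_e)v_p\hat x\qquad(f\in C(\Omega),\ p\in P).
\]
It follows that
\[
\Xi:\bigoplus_eJ(D_e,C)\otimes\cK(\ell^2O_e)\to J(\cT,C),\qquad x\otimes E_{o,o'}\mapsto v_{g_o}\hat xv_{g_{o'}}^*
\]
is a $*$-homomorphism, and that $\pi\Xi=\id$.

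The image of $\Xi$ is an ideal of $\cT\otimes_{\max}C$. Indeed, $\cT$ is the closed span of the $v_pv_q^*$, and $v_q^*\hat x=0$ unless $q\in P_e$. Moreover, for $o=p\infty_e$ we have $v_p\hat x=v_{g_o}(v_{g_o}^*v_p)\hat x$, and $v_{g_o}^*v_p\in\cT_e$ because the least common multiple of $g_o$ and $p$ lies in $o$.

We claim that $\Xi$ is surjective. Let $\Pi$ be a representation of $\cT\otimes_{\max}C$ on a separable Hilbert space which kills the image of $\Xi$. We have to show that $\Pi$ is continuous for the minimal norm. Extend $\Pi|_{C(\Omega)}$ to bounded Borel functions. The invariant sets $O_e$ and $\Omega\setminus O$ decompose $\Pi$, and we treat the summands separately.

On the spectral subspace of $\{\infty_e\}$, the $v_a$ with $a\in e$ act as unitaries. We thus get a representation of $D_e\otimes_{\max}C$. It kills $J(D_e,C)$, so it is min-continuous. The summand over $O_e$ is induced from it along $\pi_e$, and is therefore min-continuous.

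Now suppose that $\Pi$ lives on $\Omega\setminus O$. Let $\nu$ be a scalar spectral measure and take maps $m_n$ from Lemma~\ref{l:amen} with $\ve=1/n$. The isometries
\[
V_n\zeta:=\sum_{g\in G}\Pi\big(m_n(\cdot)(g)^{1/2}\big)\zeta\otimes\delta_g
\]
intertwine the actions of $C(\Omega)\otimes C$, and $V_n\Pi(v_a)-(\Pi(v_a)\otimes\lambda_a)V_n\to0$ strongly. The same holds for the adjoints of the $v_a$, since range projections are intertwined. So $\Pi$ is weakly contained in the representation $v_p\otimes c\mapsto\Pi(v_p\otimes c)\otimes\lambda_p$. By Fell absorption \cite{Exel}, the latter factors through $(C(\Omega)\otimes C)\rtimes_rG=\cT\otimes_{\min}C$. This proves the claim.

Each $\cT_e$ is exact, being a semisplit extension of exact algebras. So its inclusion into $B(\ell^2P)$ is nuclear and kills $J(\cT_e,C)$. By the claim, the inclusion of $\cT$ kills $J(\cT,C)$ for all $C$. Thus it is nuclear, and $\cT$ is exact. In particular $\cT$ is locally reflexive, so the sequence $0\to\cK\to\cT\to\partial\cT\to0$ stays exact under $\otimes_{\min}C$ \cite[Chapter~9]{BO}. Therefore $J(\cT,C)\to J(\partial\cT,C)$ is surjective. It is also injective, since $\pi$ factors through $\partial\cT$. Surjectivity shows that the Busby invariant is nuclear, so the extension is semisplit by the Choi-Effros theorem.

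Finally, take $C=\bC$. The map $\Xi^{-1}$ is the limit of the compressions of $\pi$ to finite sets $F\subseteq O$. Conversely, choose disjoint clopen neighbourhoods $U_o$ of the points $o\in F$, and put $w_o:=1_{U_o}v_{g_o}$. The cp contraction
\[
(d_{o,o'})\mapsto\sum_e\sum_{o,o'\in F\cap O_e}w_os_e(d_{o,o'})w_{o'}^*
\]
induces $\Xi$ on matrices supported in $F\times F$. Both families of maps pass to $\partial\cT$.
\end{proof}

\subsection{K-theory}

\begin{lemma}\label{l:atm}
The groupoid $\cG$ admits a continuous, proper, conditionally negative definite function.
\end{lemma}

\begin{proof}
Let $X:=\coprod_TG/G_T$, with $T$ running through the spherical subsets. By \eqref{e:y}, the map $\kappa:\Osph\to X$, $\xi\mapsto y(\xi)G_{T(\xi)}$, is equivariant. Let $\mathcal P$ be the convex set of locally constant maps $m:\Omega\to\Prob(X)$ such that $m(\chi)$ is supported on finitely many cosets, all of which meet $\chi$. Put $d_m(\chi):=\sum_a\|m(a\chi)-am(\chi)\|_1$.

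We claim that $\inf_{m\in\mathcal P}\|d_m\|_\infty=0$. Otherwise, as $d_m$ is convex in $m$, the Hahn-Banach theorem gives a probability measure $\nu$ with $\inf_m\int d_m\,d\nu>0$. But $\kappa_*\mu_t(\chi)=\sum_{y,T}f_{y,T}(\chi)\delta_{yG_T}$ for Borel functions $f_{y,T}$ supported in the clopen sets $\Omega(y)$. So $\kappa_*\mu_t$ can be approximated by elements of $\mathcal P$ in $L^1(\nu+\sum_aa_*\nu)$. For small $t$ this contradicts Theorem~\ref{B}.

Each $G_T$ is abelian or virtually the product of $\Zz$ and a free group. Hence it has a unitary representation $\sigma_T$ with $c_0$ coefficients and almost invariant vectors. Put $\sigma:=\bigoplus_T\operatorname{Ind}_{G_T}^G\sigma_T$ and fix coset representatives $r_x$, $x\in X$. Choose $m\in\mathcal P$ with $\|d_m\|_\infty$ small, and then sufficiently invariant unit vectors $\zeta_T$ for $\sigma_T$. In this way we obtain unit vectors
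\[
\eta_n(\chi):=\sum_T\sum_{x\in G/G_T}m(\chi)(x)^{1/2}\sigma(r_x)\zeta_T\quad\text{with}\quad\|\sigma(a)\eta_n(\chi)-\eta_n(a\chi)\|\le2^{-n}
\]
for all $a$ and $\chi$. The function $\phi_n(g,\chi):=\langle\sigma(g)\eta_n(\chi),\eta_n(g\chi)\rangle$ is continuous and positive definite on $\cG$.

It also vanishes at infinity. By compactness, there is a finite set $Y\subseteq P$ such that, for every $\chi$, all cosets in the support of $m(\chi)$ meet $\chi\cap Y$. If $|\phi_n(g,\chi)|\geq\ve$, then $g=y'uy^{-1}$ with $y\in\chi\cap Y$, $y'\in g\chi\cap Y$ and $u$ in a finite subset of $\bigcup_TG_T$ depending only on $n$ and $\ve$. Writing $u=p^{-1}q$ with $p,q\in P_T$, we see that the domain of $u$ is the compact set $\{\xi:p\in q\xi\}$. So $(g,\chi)$ lies in one of finitely many products of three compact bisections.

Thus $\sum_n(1-\operatorname{Re}\phi_n)$, which converges locally uniformly, has the required properties.
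\end{proof}

\begin{proposition}\label{p:K}
The algebras $\cT$ and $\partial\cT$ satisfy the UCT. We have $K_0(\cT)=\Zz[1]\cong\Zz$ and $K_1(\cT)=0$, and a rank one projection has class $\eu(P)[1]$. Hence $K_0(\partial\cT)\cong\Zz/\eu(P)\Zz$ is generated by $[1]$, while $K_1(\partial\cT)$ is $\Zz$ if $\eu(P)=0$ and is zero otherwise.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:atm} and Tu's theorem \cite{Tu}, $\cG$ satisfies the Baum-Connes conjecture and $C^*_r(\cG)$ satisfies the UCT. So does $\partial\cT$, since the extension is semisplit.

Suppose that the universal groupoid of a countable inverse semigroup is Hausdorff and satisfies the Baum-Connes conjecture, and that all maximal subgroups are trivial. The discretisation theorem of Li and Miller \cite[Theorem~A]{LM} (see also \cite{Mil}) then says that $K_1$ of its reduced C*-algebra vanishes, and that $K_0$ is freely generated by the classes of the non-zero idempotents, one from each orbit. In our case these idempotents are the $\one_p$, and they form a single orbit. Finally, the projection onto $\Cz\delta_1$ is $\prod_a(1-\one_a)=\sum_T(-1)^{\#T}\one_{\Delta_T}$.
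\end{proof}

\section{Dihedral Artin-Tits groups}\label{s:dih}

Our goal in this section is the following result.

\begin{theorem}\label{t:dih}
For every braid pair $e$, we have $D_e\otimes\cK\sim C(\mathbb T)\otimes C^*_r(\Fz_2)\otimes\cK$.
\end{theorem}

For a von Neumann algebra $M$, we write $M\otimes_{\rm nor}\bC$ for the completion of the algebraic tensor product $M\odot\bC$ with respect to the representations which are normal on $M$.

\subsection{Small corners of free group factors}\label{ss:corner}

\begin{proposition}\label{p:corner}
Let $M=L(\Fz_r)$, $2\le r<\infty$, with trace $\tau$. Let $y=\sum_{g\in\Sigma}\lambda_g\otimes c_g\in\Cz[\Fz_r]\odot\bC$ be self-adjoint, and let $\ve>0$. There is $\delta_0>0$ such that $\varphi(y)\le\|y\|_{\min}+\ve$ for every state $\varphi$ of $M\otimes_{\rm nor}\bC$ whose restriction to $M$ is normal and has a support projection $q$ with $\tau(q)\le\delta_0$.
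\end{proposition}

\begin{proof}
It suffices to obtain the bound with a fixed multiple of $\ve$. Let $d$ be the density of $\varphi|_M$. The commutant in its GNS representation is $(qMq)^{\rm op}$, so
\[
\varphi(x\otimes c)=\tau(xd^{1/2}\theta(c)d^{1/2})
\]
for a ucp map $\theta:\bC\to(qMq)^{\rm op}$. Approximating $d^{1/2}$ in $L^2(qMq)$, we may assume that $d$ has finite spectrum.

\emph{Step 1: we may assume that $d\le K/\tau(q)$, where $K$ depends only on $y$ and $\ve$.} For $L>0$ and $s\in[0,L)$, let $q_{s,j}$ be the spectral projection of $\log d\in qMq$ for $[s+jL,s+(j+1)L)$. Put $\mathsf E_s(b):=\sum_jq_{s,j}bq_{s,j}$. Then
\[
\frac1L\int_0^L\mathsf E_s(b)\,ds=\int_{\mathbb R}d^{it}bd^{-it}F_L(t)\,dt,
\]
where $F_L$ is the Fej\'er probability density, with Fourier transform $(1-|u|/L)_+$. By H\"older's inequality, the analytic function $z\mapsto d^{1/2+z}bd^{1/2-z}$ has $L^1$-norm at most $\|b\|$ for $|\operatorname{Re}z|\le1/2$. Cauchy's estimate gives
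\[
\|d^{1/2}(d^{it}bd^{-it}-b)d^{1/2}\|_1\le2\min(|t|,1)\|b\|.
\]
So for some $L=L(y,\ve)$, replacing $\theta$ by the average of the $\mathsf E_s\theta$ changes $\varphi(y)$ by less than $\ve$. The resulting state is an average of states of the same form, with densities $dq_{s,j}/\tau(dq_{s,j})$. These are supported under $q$ and satisfy the required bound with $K=\exp(L)$.

\emph{Step 2: a matrix estimate.} For $k\geq1$, let $\mathcal S_k$ be the set of tuples $b=(\xi\vartheta(c_g)\xi)_{g\in\Sigma}$, where $\vartheta:\bC\to M_k^{\rm op}$ is ucp and $\xi\in M_k$ is positive with $\operatorname{tr}_k(\xi^2)=1$ and $\xi^2\le2K$. Here $\operatorname{tr}_k$ is the normalized trace. For $n\geq k$, view $U\in U(n)^r$ as a representation $g\mapsto U_g$ of $\Fz_r$, and put
\[
f_b(U):=\max_V\operatorname{Re}\sum_g\operatorname{tr}_k(V^*U_gVb_g),
\]
where $V$ runs through the isometries $\Cz^k\to\Cz^n$. The sum is the vector state of $V\xi$ applied to $\sum_gU_g\otimes\vartheta(c_g)$. So $f_b(U)\le\|\sum_gU_g\otimes\vartheta(c_g)\|$.

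Let $U$ be Haar distributed. Strong convergence with matrix coefficients (\cite{BC}, \cite[Theorem~1.4]{MS}) says that, for any sequence of coefficients $a_g^{(n)}$ of size at most $n$, almost surely
\[
\Big\|\sum_{g\in\Sigma}U_g\otimes a^{(n)}_g\Big\|\le(1+o(1))\Big\|\sum_{g\in\Sigma}\lambda_g\otimes a_g^{(n)}\Big\|.
\]
Also $\|\sum_g\lambda_g\otimes\vartheta(c_g)\|\le\|y\|_{\min}$. Hence, for large $n$, the median of $f_b$ is at most $\|y\|_{\min}+\ve$ for all $k\le n$ and all $b\in\mathcal S_k$.

For the unnormalized Hilbert-Schmidt norm we have $|\operatorname{tr}_k(V^*XVb_g)|\le k^{-1/2}\|b_g\|\|X\|_{\rm HS}$. So $f_b$ is Lipschitz with constant $O(k^{-1/2})$. Concentration of measure on $U(n)^r$ \cite{MM} now gives
\[
\mathbb P\big(f_b>\|y\|_{\min}+2\ve\big)\le c_1^{-1}\exp(-c_1nk).
\]
The set $\mathcal S_k$ is bounded in operator norm, uniformly in $k$. So it has an $(\ve/\#\Sigma)$-net with at most $\exp(c_2k^2)$ elements. The constants $c_1,c_2>0$ depend only on $y$ and $\ve$. Put $\delta_0:=c_1/(2c_2)$. If $0<\delta\le\min(\delta_0,1)$ and $k=\lfloor\delta n\rfloor$, the union bound shows that, with probability tending to one,
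\begin{equation}\label{e:matrix}
f_b(U)\le\|y\|_{\min}+3\ve\qquad\text{for all }b\in\mathcal S_k.
\end{equation}

\emph{Step 3.} Let $\delta=\tau(q)\le\delta_0$. By asymptotic freeness, we can choose a sequence of tuples $U$ satisfying \eqref{e:matrix} which defines a trace-preserving embedding of $M$ into a tracial ultraproduct of the $M_n$. Lift $q$ to projections of rank $k=\lfloor\delta n\rfloor$. In the corresponding corners, lift $(\delta d)^{1/2}$ to matrices $\xi$ as in Step~2, and lift $\theta$ to ucp maps using the lifting property of $\bC$. Then $\varphi(y)$ is an ultralimit of sums $\sum_g\operatorname{tr}_k(V^*U_gVb_g)$ with $b\in\mathcal S_k$, and \eqref{e:matrix} applies.
\end{proof}

\begin{corollary}\label{c:corner}
Suppose that $\Gamma$ contains some $\Fz_r$, $2\le r<\infty$, with finite index. Put $\Mz_\Gamma:=L(\Gamma)\bar\otimes B(\ell^2)$. If $x\in J(C^*_r(\Gamma)\otimes\cK)$ and $(h_n)$ is a bounded sequence in $\Mz_\Gamma$ tending strongly to $0$, then $\|h_nx\|_{\rm nor}\to0$.
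\end{corollary}

\begin{proof}
A choice of coset representatives embeds $L(\Gamma)$ into a matrix algebra over $L(\Fz_r)$, and takes $C^*_r(\Gamma)$ into the matrices over $C^*_r(\Fz_r)$. There is a normal conditional expectation onto the image, so the embedding preserves $\|\cdot\|_{\rm nor}$. Passing to matrix entries, we may assume that $x\in J(C^*_r(\Fz_r))$, $h_n\in L(\Fz_r)$ and $\|h_n\|_2\to0$. Passing to spectral projections of $|h_n|$, we may assume that the $h_n$ are projections.

Choose a self-adjoint $y\in\Cz[\Fz_r]\odot\bC$ with $\|y-xx^*\|_{\max}<\ve$. Then $\|y\|_{\min}<\ve$, so Proposition~\ref{p:corner} gives $\|h_nxx^*h_n\|_{\rm nor}\le3\ve$ for large $n$.
\end{proof}

\subsection{Monodromy}\label{ss:mono}

Let $e=\{a,b\}$ and $m=m_{a,b}$. If $m$ is odd, then $G_e=\langle x,y\mid x^2=y^m\rangle$ with $x=\Delta_e$ and $y=ab$, and we put $z:=y^m$. If $m$ is even, then $G_e=\langle a,y\mid ay^{m/2}=y^{m/2}a\rangle$, and we put $z:=y^{m/2}$. The element $z$ is central, and
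\[
\Gamma:=G_e/\langle z\rangle\cong\begin{cases}\Zz/2*\Zz/m&\text{if $m$ is odd,}\\ \Zz*\Zz/(m/2)&\text{if $m$ is even.}\end{cases}
\]
By \cite{Dyk93}, $L(\Gamma)$ is an interpolated free group factor with finite parameter. Hence $\Mz_\Gamma\cong\Mz_{\Fz_2}$ by \cite{Dyk94,Rad}.

Let $\ell:G_e\to\Zz$ be the length homomorphism. Define an automorphism of $C^*_r(\Gamma)$ by $\alpha(\lambda_{\bar g}):=\exp(2\pi i\ell(g)/\ell(z))\lambda_{\bar g}$. Sending $\lambda_g$ to the function $t\mapsto\exp(2\pi it\ell(g)/\ell(z))\lambda_{\bar g}$ gives an isomorphism
\begin{equation}\label{e:torus}
D_e\cong\{f\in C([0,1],C^*_r(\Gamma)):f(1)=\alpha(f(0))\}.
\end{equation}
Indeed, this assignment preserves the canonical faithful traces, and its image contains $C(\mathbb T)$ and maps onto every fibre. We now show that the twist $\alpha$ disappears at the level of von Neumann algebras. Automorphism groups carry the $u$-topology.

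\begin{lemma}\label{l:swap}
Let $Q$ and $R$ be tracial von Neumann algebras with separable preduals. Suppose that $Q$ is abelian with finitely many atoms, and that $R$ contains a projection $p$ of trace $1/2$. For every trace-preserving automorphism $\beta$ of $Q$, there is a path from $\id$ to $\beta*\id$ in $\operatorname{Aut}(Q*R)$.
\end{lemma}

\begin{proof}
The group of measure-preserving automorphisms of $[0,1]$ is path-connected \cite{Kea}. So we may assume that $\beta$ just exchanges two atoms $q_1,q_2$. Put $q:=q_1+q_2$, $M:=Q*R$ and $M_0:=Q^\beta*R$. By \cite[Theorem~1.2]{Dyk93},
\[
qMq=qM_0q*(\Cz q_1\oplus\Cz q_2),
\]
and $q$ has the same central support in $M_0$ and in $M$. So $M$ is generated by $M_0$ and $qMq$, and automorphisms of $qMq$ fixing $qM_0q$ extend by amplification, uniquely and continuously, to automorphisms of $M$ fixing $M_0$.

The distribution of $qpq$ in $qM_0q$ is symmetric about $1/2$ and has no atom there. So $qM_0q$ contains a projection $r$ of normalized trace $1/2$. The free projections $r$ and $q_1$ generate $M_2(L^\infty[0,1])$, with $r=E_{1,1}$, and
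\[
qMq=qM_0q*_{W^*(r)}W^*(r,q_1).
\]
A trace-preserving automorphism of $M_2(L^\infty[0,1])$ fixing $E_{1,1}$ is the product of a measure-preserving automorphism and conjugation by a diagonal unitary. These automorphisms form a path-connected group, which contains the exchange of $q_1$ and $q_2$. Extending a path in this group by the identity on $M_0$ proves the lemma.
\end{proof}

\begin{lemma}\label{l:mono}
There is a path from $\id$ to $\alpha\otimes\id$ in $\operatorname{Aut}(\Mz_\Gamma)$.
\end{lemma}

\begin{proof}
For even $m$, we have $L(\Gamma)=L^\infty(\mathbb T)*\Cz^{m/2}$, and $\alpha$ is the free product of a rotation and a permutation. Lemma~\ref{l:swap} applies to the permutation, and the rotation is clearly connected to the identity.

For odd $m$, we have $L(\Gamma)=\Cz^2*\Cz^m$, and $\alpha$ is the free product of the flip $p\mapsto1-p$ of $\Cz^2$ and a permutation. Again Lemma~\ref{l:swap} applies to the permutation. For the flip, let $q$ be a sum of $m-1$ atoms of $\Cz^m$. By \cite[Theorem~1.2]{Dyk93}, $qL(\Gamma)q=W^*(qpq)*\Cz^{m-1}$. The flip restricts to an automorphism of the form $\beta*\id$ of this corner. The algebra $W^*(qpq)$ has two atoms and $m-1$ is even, so Lemma~\ref{l:swap} applies to this restriction. Finally, choose an isometry in $\Mz_\Gamma$ with range $q\otimes1$. It identifies the amplified flip with the amplification of its restriction, up to an inner automorphism. Inner automorphisms are connected to the identity.
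\end{proof}

\subsection{Comparison of the non-nuclear parts}

\begin{proof}[Proof of Theorem~\ref{t:dih}]
Let $\cM$ be the C*-algebra of bounded, $*$-strongly continuous functions $f:[0,1]\to\Mz_\Gamma$ with $f(1)=(\alpha\otimes\id)(f(0))$. By \eqref{e:torus}, it contains $\cD:=D_e\otimes\cK$. Let $\mathcal E$ be the completion of $\cM\odot\bC$ in the norm $\sup_t\|y(t)\|_{\rm nor}$. Call a bounded sequence $(h_n)$ in $\cM$ \emph{null} if $h_n(t_n)\to0$ strongly for every sequence $(t_n)$.

The same construction applies to $\Fz_2$ with the trivial automorphism, and to $\cD':=C(\mathbb T)\otimes C^*_r(\Fz_2)\otimes\cK$. Let $(\alpha_t)$ be the path from Lemma~\ref{l:mono}. The map $f(t)\mapsto\alpha_t^{-1}(f(t))$, followed by an isomorphism $\Mz_\Gamma\cong\Mz_{\Fz_2}$, identifies the two versions of $\cM$, of $\mathcal E$ and of null sequences. So we regard both $\cD$ and $\cD'$ as subalgebras of $\cM$.

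Let $|g|$ be the displacement by $g\in\Gamma$ of a base vertex in a tree on which $\Gamma$ acts properly and cocompactly. By \cite{Haa,Jol}, the multipliers $\lambda_g\mapsto\exp(-|g|/j)\lambda_g$ are ucp maps $L(\Gamma)\to C^*_r(\Gamma)$ which are continuous from $\|\cdot\|_2$ to the operator norm. They commute with $\alpha$. They converge pointwise to the identity, in $\|\cdot\|_2$ on $L(\Gamma)$ and in norm on $C^*_r(\Gamma)$. Combining them with compression to $j\times j$ matrices, we get cp contractions $\psi_j:\cM\to\cD$. We have $\psi_j\to\id$ pointwise on $\cD$, and $(\psi_j(f)-f)_j$ is null for each $f\in\cM$.

The composite of any state with one of these multipliers is normal. Also, the norm of the $C(\mathbb T)$-algebra $\cD\otimes_{\max}\bC$ is the supremum of the maximal norms of the fibres. Hence $\psi_j$ induces a contraction $\mathcal E\to\cD\otimes_{\max}\bC$. It follows that $\cD\otimes_{\max}\bC$ embeds isometrically into $\mathcal E$. For the same reason, the maximal and normal norms agree on each fibre. Likewise we have maps $\psi_j':\cM\to\cD'$ and an embedding $\cD'\otimes_{\max}\bC\subseteq\mathcal E$.

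We claim that $J(\cD)=J(\cD')$ in $\mathcal E$. For $x$ in either algebra, $t\mapsto x(t)$ is norm continuous. So Corollary~\ref{c:corner} gives $\|h_nx\|\to0$ for every null sequence $(h_n)$. Represent $\mathcal E$ on a Hilbert space $H$. Let $H_1$ be the closed subspace of vectors $\zeta$ with $h_n\zeta\to0$ for all null sequences. The elements of $J(\cD)$ and $J(\cD')$ have range in $H_1$. Taking adjoints, we see that they vanish on $H_1^\perp$.

Let $x\in J(\cD')$. Then $\psi_j(x)\in J(\cD)$, so both $x$ and $\psi_j(x)$ vanish on $H_1^\perp$. For $\zeta\in H_1$, we have $\psi_j(y)\zeta\to y\zeta$ for elementary tensors $y$, and hence for all $y\in\mathcal E$. Thus $\psi_j(x)\to x$ strongly in every representation, and so weakly in $\mathcal E$. Closed subspaces are weakly closed, so $x\in J(\cD)$. The claim follows by symmetry.

Since $\psi_j$ and $\psi'_j$ converge pointwise in norm to the identity of $J(\cD)=J(\cD')$, we conclude that $\cD\sim\cD'$.
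\end{proof}

\section{Classification modulo nuclearity}\label{s:class}

\begin{theorem}\label{t:class}
Let $A$ and $B$ be unital, separable, exact, purely infinite simple C*-algebras satisfying the UCT. If $A\sim B$, then every isomorphism $K_*(A)\to K_*(B)$ preserving the class of the unit is induced by an isomorphism $A\to B$.
\end{theorem}

For non-separable $D$, we understand $KK(A,D)$ as the inductive limit over separable subalgebras. A cp map $\psi:A\to M(N)$ is \emph{weakly nuclear} if $h^*\psi(\cdot)h:A\to N$ is nuclear for all $h\in N$. Since $A$ satisfies the UCT, $KK^*_{\rm nuc}(A,\cdot)=KK^*(A,\cdot)$ by \cite{Ska}. We can therefore state the results we need as follows. In (c) and (d), $N$ is separable, stable, purely infinite and simple; see also \cite[\S~2]{Sch}.

\begin{enumerate}
\item[(a)] $A$ embeds unitally into $\cO_2$. If $A\subseteq D$ unitally, with $D$ purely infinite simple, then every nuclear ucp map $A\to D$ is a point-norm limit of compressions by isometries in $D$ \cite{KP}.
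\item[(b)] If $D$ is separable, unital and properly infinite, every element of $KK(A,D)$ is the class of a full nuclear $*$-homomorphism $A\to D$ \cite[Theorem~A]{Ga24}.
\item[(c)] An injective, non-unital Busby invariant $A\to M(N)/N$ which has a weakly nuclear contractive lift and vanishes in $KK^1(A,N)$ lifts to a weakly nuclear $*$-homomorphism \cite{EK,Ga16}.
\item[(d)] Let $\phi,\phi':A\to M(N)$ be weakly nuclear $*$-homomorphisms which agree modulo $N$ and satisfy $[\phi,\phi']=0$ in $KK(A,N)$. Let $\gamma:A\to M(N\otimes\cK)$ be a weakly nuclear $*$-homomorphism with injective, non-unital Busby invariant. Then $\phi\oplus\gamma$ and $\phi'\oplus\gamma$ are approximately unitarily equivalent by unitaries in the unitization of $N\otimes\cK$ \cite{DE,EK}.
\item[(e)] A $*$-homomorphism $A\to B_\infty$ which is approximately unitarily equivalent to all its reindexings is unitarily equivalent to one with values in $B$ \cite[Theorem~4.3]{Ga20}.
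\end{enumerate}

\subsection{Existence and uniqueness in ultrapowers}

Let $\omega$ be a free ultrafilter. The ultrapower $B_\omega$ is purely infinite simple. Put $E:=B_\omega\otimes\cK$. Let $\psi:A\to M_k(B_\omega)\subseteq E$ be a cp contraction which is multiplicative on $J(A)$, and consider the hereditary subalgebra
\[
\cN:=\{h\in E:h\psi(J(A))=0=\psi(J(A))h\}.
\]
As $J(A)$ lies in the multiplicative domain, we have $\psi(a)\psi(x)=\psi(ax)$ and $\psi(x)\psi(a)=\psi(xa)$ for $a\in A$ and $x\in J(A)$. Therefore $\psi(A)\cN\subseteq\cN$ and $\psi(ab)-\psi(a)\psi(b)\in\cN$. By \S~\ref{ss:J}, the map $h^*\psi(\cdot)h$ is nuclear for every $h\in\cN$. If a second cp contraction $\psi':A\to M_k(B_\omega)$ agrees with $\psi$ on $J(A)$, then it defines the same algebra $\cN$, and $\psi(a)-\psi'(a)\in\cN$.

We pass to separable algebras. Choose a separable subalgebra of $\cN$ which is invariant under multiplication by $\psi(A)$ and $\psi'(A)$, and which contains all the above differences and the projections $1\otimes E_{j,j}$, $j>k$. Let $h$ be a strictly positive element of it. Next choose a separable, unital, purely infinite simple $B_0\subseteq B_\omega$ such that $E_0:=B_0\otimes\cK$ contains all these elements, and such that $h\psi(\cdot)h$ and $h\psi'(\cdot)h$ are nuclear as maps into $E_0$. We are free to enlarge $B_0$. Put $N:=\overline{hE_0h}\subseteq\cN$.

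Then $N$ is purely infinite simple and non-unital, hence stable by Zhang's dichotomy. It is a full hereditary subalgebra of $E_0$, so the inclusion is a KK-equivalence. Multiplication defines weakly nuclear maps $\bar\psi,\bar\psi':A\to M(N)$, which induce the same $*$-homomorphism into $M(N)/N$. This homomorphism is non-unital, because $\psi(1)$ annihilates the projections $1\otimes E_{j,j}$, $j>k$.

\begin{lemma}\label{l:ex}
There is a $*$-homomorphism $\phi:A\to E$ which agrees with $\psi$ on $J(A)$.
\end{lemma}

\begin{proof}
The algebra $\{(d,a)\in E_0\oplus A:d-\psi(a)\in N\}$ is a semisplit extension of $A$ by $N$. Its class in $KK^1(A,N)$ is killed by the inclusion of $N$ into this algebra, and hence by the KK-equivalence $N\to E_0$. So the class is zero. By (c), the Busby invariant lifts to a weakly nuclear $*$-homomorphism $\Psi:A\to M(N)$. (If the Busby invariant is not injective, it is zero, and we take $\Psi=0$.)

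Put $\phi(a):=\psi(a)+(\Psi(a)-\bar\psi(a))$, where the bracket lies in $N$. Then $\phi(ab)-\phi(a)\phi(b)$ belongs to $N$ and annihilates $N$, so $\phi$ is multiplicative. Let $x\in J(A)$ and let $(h_i)$ be an approximate unit of $N$. The element $\phi(x)-\psi(x)$ lies in the closure of $N\odot\bC$, so it is the limit of $h_i(\phi(x)-\psi(x))h_i$. These elements vanish by weak nuclearity.
\end{proof}

\begin{lemma}\label{l:un}
Suppose that two non-zero $*$-homomorphisms $\phi,\phi':A\to M_k(B_\omega)$ agree on $J(A)$ and have the same KK-class. Then they are approximately unitarily equivalent by unitaries in the unitization of $E$.
\end{lemma}

\begin{proof}
Construct $N$ for $\psi=\phi$ and $\psi'=\phi'$, with $B_0$ so large that $[\phi]=[\phi']$ in $KK(A,E_0)$. The class $[\bar\phi,\bar\phi']\in KK(A,N)$ maps to $[\phi]-[\phi']$, so it is zero. Let $\theta:A\to N$ be a composite of embeddings
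\[
A\to\cO_2\otimes1\subseteq\cO_2\otimes\cO_2\to B_0\otimes E_{k+1,k+1}\subseteq N.
\]
Apply (d) to the infinite repeat $\gamma$ of $\theta$. The unitaries $u$ so obtained can be perturbed into the unitization of a finite matrix algebra over $N$. The differences $u(\phi\oplus\gamma)(a)u^*-(\phi'\oplus\gamma)(a)$ lie in $N\otimes\cK$, so their norms can be computed over $E_0$. Hence, on a given finite set and up to a given tolerance, $\phi\oplus\theta'$ and $\phi'\oplus\theta'$ are unitarily equivalent for some finite repeat $\theta'$ of $\theta$.

It remains to remove $\theta'$. Move $\theta'$ into the corner $\phi(1)E\phi(1)$, make it unital by adding a state on the complement, and apply (a). A diagonal argument in the ultrapower then gives a partial isometry $s\in\phi(1)E$ with $s^*\phi(\cdot)s=\theta'$. Since $\theta'$ is multiplicative, $ss^*$ commutes with $\phi(A)$. So $\phi$ has a direct summand equivalent to $\theta'$. The commuting copy of $\cO_2$ shows that $\theta'\oplus\theta'$ is equivalent to $\theta'$. Thus $\phi\oplus\theta'$ is equivalent to $\phi$, and the same holds for $\phi'$.
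\end{proof}

\subsection{Intertwining}

\begin{proof}[Proof of Theorem~\ref{t:class}]
Let $\Theta:J(A)\to J(B)$ implement $A\sim B$. By the UCT, lift the given isomorphism to an invertible $\kappa\in KK(A,B)$. Call a unital $*$-homomorphism $\phi:A\to B_\infty$ \emph{adapted} to $(\Theta,\kappa)$ if its class is the image of $\kappa$ and if, for some $k$, there is a unitary $U\in M_k(B_\infty)$ with
\[
U(\phi(x)\oplus0)U^*=\Theta(x)\oplus0\qquad\text{for all }x\in J(A).
\]
By Lemma~\ref{l:un}, any two adapted homomorphisms are approximately unitarily equivalent in the unitization of $B_\omega\otimes\cK$. As they are unital, the same is true in $B_\omega$. This holds for every $\omega$, so they are approximately unitarily equivalent in $B_\infty$.

Adapted homomorphisms exist. By \eqref{e:pisier}, the maps approximating $\Theta$ define a cp contraction $A\to B_\infty\to B_\omega$ which agrees with $\Theta$ on $J(A)$. Apply Lemma~\ref{l:ex}. Then embed $B_\omega\otimes\cK$ into $M_2(B_\omega)$, fixing the first corner, by means of a sequence of isometries with orthogonal ranges. We get a $*$-homomorphism $A\to M_2(B_\omega)$ which equals $\Theta\oplus0$ on $J(A)$. By separability, these properties are expressed by countably many limits along $\omega$. Passing to a subsequence and using \eqref{e:pisier} again, we obtain such a homomorphism $\phi_1:A\to M_2(B_\infty)$.

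By (b), there is a full nuclear $\phi_2:A\to B_\infty$ such that the class of $\phi_1\oplus\phi_2$ is the image of $\kappa$. The map $\phi_2$ vanishes on $J(A)$. The projection $(\phi_1\oplus\phi_2)(1)$ is represented by non-zero projections of class $[1_B]$, so it is equivalent to $1$. Conjugating $\phi_1\oplus\phi_2$ accordingly gives an adapted homomorphism.

Reindexing preserves adaptedness. So (e) yields an adapted $f:A\to B$. By symmetry, there is $g:B\to A$ adapted to $(\Theta^{-1},\kappa^{-1})$. Let $U$ and $V$ be the corresponding unitaries, taken of the same size. The unitary $Vg(U)$ shows that $gf$ is adapted to $(\id,1)$, as is $\id_A$. So $gf$ is approximately inner, and likewise $fg$. Elliott's intertwining argument gives an isomorphism which is approximately unitarily equivalent to $f$. It induces $\kappa_*$, since $K_*(B)\to K_*(B_\infty)$ is injective.
\end{proof}

\section{The isomorphism problem}

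\subsection{Invariants}

We first show that the C*-algebra detects the number of braid pairs, and whether they are isolated.

\begin{lemma}\label{l:h}
Let $P$ be as in \S~\ref{s:prop}. The primitive ideal space of $J(\cT)\cong J(\partial\cT)$ has exactly $h(P)$ connected components.
\end{lemma}

\begin{proof}
Put $J_0:=J(C^*_r(\Fz_2))$, which is non-zero because $C^*_r(\Fz_2)$ is exact and not nuclear. By Proposition~\ref{p:local} and Theorem~\ref{t:dih}, $J(\cT)$ is a direct sum of $h(P)$ copies of $C(\mathbb T)\otimes J_0\otimes\cK$. It suffices to show that $J_0$ is prime.

Let $x_1,x_2\in J_0$ be non-zero. As in the proof of Theorem~\ref{t:dih}, $J_0$ embeds into $L(\Fz_2)\otimes_{\rm nor}\bC$. Choose a separable representation, normal on $L(\Fz_2)$, in which both elements are non-zero. Keep the images of the first $n$ generators of $\Fz_\infty$, and send the others to unitaries generating the commutant of $L(\Fz_2)$. The new representation of $C^*_r(\Fz_2)\otimes_{\max}\bC$ is irreducible, because $L(\Fz_2)$ is a factor. For large $n$, it kills neither $x_1$ nor $x_2$. Hence $x_1J_0x_2\neq0$.
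\end{proof}

\begin{lemma}\label{l:iso}
An irreducible, non-spherical Artin-Tits monoid has isolated braid pairs if and only if the following holds: for every irreducible representation $\Pi$ of $\cT\otimes_{\max}\bC$, every $x\in J(\cT)$ and every sequence of pairwise orthogonal projections $h_n\in\cT$, we have $\|\Pi(h_nx)\|\to0$.
\end{lemma}

\begin{proof}
Suppose that braid pairs are isolated. The restriction of $\Pi$ to $J(\cT)$ is zero or irreducible. In the second case, by Proposition~\ref{p:local} and \eqref{e:torus}, it factors through $y\mapsto\pi_e(y)(t)$ for some $e$ and $t$. The projections $\pi_e(h_n)(t)\in\Mz_\Gamma$ tend strongly to $0$, so Corollary~\ref{c:corner} applies.

Conversely, suppose that $e\subsetneq T$, with $e$ a braid pair and $T$ spherical. As $D_e$ is exact and not nuclear, there are an irreducible representation $\Pi_0$ of $D_e\otimes_{\max}\bC$ on a space $H_0$ and an element $x_0\in J(D_e)$ with $\Pi_0(x_0)\neq0$. Let $\Pi$ be the representation on $H_0\otimes\ell^2O_e$ induced along $\pi_e$. It is irreducible, since $C(\Omega)$ separates the points of $O_e$. Let $x\in J(\cT)$ be the image of $s_e(x_0)$.

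The element $z_n:=\Delta_T^{2n}$ commutes with $P_e$, so $P_e$ fixes $o_n:=z_n\infty_e$. Hence $H_0\otimes\delta_{o_n}$ reduces $\cT_e\otimes_{\max}\bC$, and $v_{z_n}$ identifies this subrepresentation with $\Pi_0$. The projections $h_n:=\one_{z_n}-\one_{z_{n+1}}$ are pairwise orthogonal, and $h_n(o_n)=1$ because $z_1\notin P_e$. So $\|\Pi(h_nx)\|\geq\|\Pi_0(x_0)\|$ for all $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

Write $\cT_P$ and $\cT_Q$ for the two semigroup C*-algebras.

Suppose that $\cT_P\cong\cT_Q$. Then $Q$ is not spherical, since otherwise $\cT_Q$ would have a tracial state. It is irreducible, since otherwise $\cT_Q$ would be a tensor product of two non-simple algebras and would have more than one non-trivial ideal. By Lemmas~\ref{l:iso} and~\ref{l:h}, $Q$ has isolated braid pairs and $h(Q)=h(P)$. The isomorphism preserves the unit and the rank one projections, so $\eu(Q)=\eu(P)$ by Proposition~\ref{p:K}.

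From now on, let both monoids be as in \S~\ref{s:prop}. By Lemma~\ref{l:h} and Proposition~\ref{p:K}, the boundary quotient determines $h$ and $|\eu|$. Conversely, $h(P)=h(Q)$ implies $\partial\cT_P\sim\partial\cT_Q$, by Proposition~\ref{p:local} and Theorem~\ref{t:dih}. If also $|\eu(P)|=|\eu(Q)|$, then Proposition~\ref{p:K} and Theorem~\ref{t:class} give an isomorphism $\beta:\partial\cT_P\to\partial\cT_Q$.

Finally, suppose that moreover $\eu(P)=\eu(Q)=:n$. Let $\tau_P$ and $\tau_Q$ be the Busby invariants, which are unital, essential and semisplit. If $n\neq0$, the UCT identifies the classes of both $\tau_P$ and $\tau_Q\beta$ in $KK^1(\partial\cT_P,\Cz)$ with the extension
\[
0\to\Zz\xrightarrow{\ n\ }\Zz\xrightarrow{1\mapsto[1]}K_0(\partial\cT_P)\to0.
\]
If $n=0$, the classes are given by the index isomorphisms $K_1\to\Zz$, and Theorem~\ref{t:class} allows us to choose $\beta$ so that these agree. In either case, Voiculescu's theorem shows that $\tau_P$ and $\tau_Q\beta$ are conjugate by a unitary in the Calkin algebra.

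After exchanging $P$ and $Q$ if necessary, this unitary lifts to an isometry $V$. Then $V\cT_PV^*=f\cT_Qf$, where $f:=VV^*$ has finite corank $k$. On $K_0\cong\Zz$, the map $\operatorname{Ad}V:\cT_P\to\cT_Q$ is multiplication by $1-kn$. It preserves the class $n$ of a rank one projection, so $kn=0$. Thus $f$ is a full, properly infinite projection with $[f]=[1]$. It is therefore equivalent to $1$, and $\cT_P\cong f\cT_Qf\cong\cT_Q$. \qed

\subsection{Examples}\label{ss:ex}

If $P$ is two-dimensional with $n$ atoms and $r$ defining relations, then $\eu(P)=1-n+r$. In large type we also have $h(P)=r$.

\begin{corollary}
Two Artin-Tits monoids of large type, each with at least three atoms, have isomorphic semigroup C*-algebras if and only if they have the same number of atoms and the same number of defining relations.
\end{corollary}

Consider the non-spherical monoids with three atoms and finite labels $(p,q,r)$. This infinite family produces exactly two C*-algebras. One belongs to the monoids with $p,q,r\geq3$, including the affine type $\tilde A_2$. The other belongs to those with a label $2$, including $\tilde C_2$, $\tilde G_2$ and $(2,3,7)$. The two boundary quotients are purely infinite simple with vanishing K-theory, and they are isomorphic neither to each other nor to $\cO_2$.

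A two-dimensional monoid which is reducible or spherical is either right-angled or equal to $P_e$ for a braid pair $e$. The right-angled ones have nuclear C*-algebras, which are classified in \cite{ELR}. The algebra $\cT_e$ determines $m=m_{a,b}$. Indeed, the fibres $C^*_r(\Gamma)$ in \eqref{e:torus} are simple and not nuclear. So $I_e$ is the largest nuclear ideal of $\cT_e$, and every simple quotient of $\cT_e/I_e$ is isomorphic to $C^*_r(\Gamma)$. The K-groups of this algebra are $(\Zz^{m+1},0)$ for odd $m$ and $(\Zz^{m/2},\Zz)$ for even $m$ \cite{Cun}. This completes the classification in dimension two.

Theorem~\ref{A} does not compare two monoids which both have a non-isolated braid pair, such as those of type $\tilde A_n$ for $n\geq3$. Theorem~\ref{B} still applies to them, but we leave their classification open.

\end{document}
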